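\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cR}{\mathcal{R}}
\begin{document}

\title{Classification of algebraic solutions of the coupled Harry Dym hierarchy by St\"ackel systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all algebraic solutions of the $N$-component coupled Harry Dym (cHD) hierarchy, local and nonlocal, for every $N\geq1$. Each solution with nonzero potential that is algebraic in the space variable comes from a St\"ackel system of Benenti type. The rational ones are stationary, and those that are algebraic in all variables correspond to an explicit list of separation curves. The number of branches of every multi-phase algebraic solution is found in closed form.
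\end{abstract}

\section{Introduction}

Finite-dimensional integrable systems have supplied exact solutions of soliton equations since the 1970s \cite{Dub}. B\l aszak and Marciniak \cite{BM06,BM08} used St\"ackel systems to generate the coupled KdV hierarchies themselves. In \cite{MB} they did the same for the local and nonlocal parts of the cHD hierarchy of Antonowicz and Fordy \cite{AF}. They obtained solutions of finitely many flows from special separation curves, and worked out several rational and algebraic examples. Solutions attached to general hyperelliptic curves are given by Alber, Luther and Miller \cite{ALM}, by Marvan and Pavlov \cite{MP} and, for a much larger family of equations, by Bolsinov, Konyaev and Matveev \cite{BKM}; see also \cite{SBM,QS} for related developments.

These constructions produce solutions by quadratures. They do not tell which of the solutions are rational or algebraic, or whether such solutions exist outside the St\"ackel family. For KdV the description of the decaying rational solutions is classical \cite{AMM,AM}. To our knowledge there is no classification of this kind for the cHD hierarchy. We give one here, with no finite-gap assumption.

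\begin{itemize}
\item Every solution with nonzero potential that is algebraic in $x$ is a St\"ackel solution (Theorem \ref{conv}).
\item If it is rational in $x$, it is stationary (Theorem \ref{rat}). The rational solutions of \cite{MB} have zero potential.
\item For odd $N$, the only non-stationary algebraic solutions are those on the curves $y^2=c\lambda^{-N}$, called zero-energy solutions in \cite{MB}. For even $N$ there is one further multi-phase series, and a finite number of families of one-phase solutions given by Belyi functions (Theorem \ref{alg}).
\item All multi-phase algebraic solutions have an explicit number of branches. For odd $N$ and $n$ phases it is $\binom{n+N+1}{n}$ (Theorem \ref{deg}).
\end{itemize}

The closest work on the geometric side concerns cuspidal curves. Their Abel map is polynomial or rational, and it underlies the rational solutions of KdV and KP \cite{BEL,IVY}. Agostini, \c{C}elik and Little \cite{ACL} classified the curves with an algebraic theta divisor and studied its degree, and the rational limit of the genus three divisor is treated in \cite{AB}. Our problem differs in that only some of the differentials are required to be exact, and the relevant strata of the Jacobian have arbitrary codimension. Fibres of power sum maps are studied in \cite{MSW}. The step from a finite-dimensional invariant family to a stationary equation, used in Section 3, is a standard idea of KdV theory.

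Section 2 recalls the two hierarchies and their St\"ackel solutions. Section 3 proves the converse theorem, and Sections 4 and 5 classify the rational and the algebraic solutions. Section 6 gives the number of branches, which is computed in the Appendix.

\section{St\"ackel systems and the cHD hierarchies}

We work over $\C$. The subscripts $+$ and $-$ select the nonnegative and the negative powers of $\lambda$, and the degree of a Laurent polynomial is its highest power. The cHD hierarchies belong to the spectral problem $\psi_{xx}+U\psi=0$ with
\[
U=u_1\lambda^{-1}+\dots+u_N\lambda^{-N},\qquad N\geq1,\quad u_N\not\equiv0 .
\]
Put $[A,C]=AC_x-A_xC$ and
\[
JC=\tfrac12C_{xxx}+2UC_x+U_xC,\qquad \cR(C)=C_x^2-2CC_{xx}-4UC^2 .
\]
Direct differentiation gives, for any $A$ and $C$,
\begin{align}
\cR(C)_x&=-4C\,JC,\label{idx}\\
\cR(C)_t&=A\,\cR(C)_x+4C^2(JA-U_t)+\cR'_C\bigl(C_t-[A,C]\bigr),\label{idt}
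\end{align}
where $\cR'_C(D)=2C_xD_x-2CD_{xx}-2DC_{xx}-8UCD$.

The \emph{nonlocal hierarchy} is the following system for $U$ and $Y=1+Y_1\lambda^{-1}+Y_2\lambda^{-2}+\cdots$, with $t_1=x$:
\begin{equation}
JY=0,\quad U_{t_i}=JA_i,\quad Y_{t_i}=[A_i,Y],\qquad A_i=(\lambda^{i-1}Y)_+,\quad i\geq1.\label{nonloc}
\end{equation}
The last equations are the Killing systems of \cite{MB} with infinitely many components, that is, the universal hierarchy of \cite{MAS}. The fields used in \cite{MB} are $Y_1,\dots,Y_N$, with particular integration constants in $JY=0$. We allow all constants.

For the \emph{local hierarchy}, let $W=w_0+w_1\lambda+\cdots$ solve $\cR(W)=\lambda^{-N}$. This equation gives $w_0^2=-1/(4u_N)$ and then determines the $w_j$ recursively. Each ratio $w_j/w_0$ is a polynomial in $1/u_N$, the $u_i$ and their $x$-derivatives. The flows are
\begin{equation}
U_{\tau_p}=JB_p,\qquad B_p=(\lambda^{-p}W)_-,\quad p\geq1.\label{loc}
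\end{equation}
They imply $W_{\tau_p}=[B_p,W]$. Indeed, by (\ref{idt}) the difference $D$ of the two sides satisfies $\cR'_W(D)=0$. If $D\neq0$, the lowest coefficient of $\cR'_W(D)$ is $-8u_Nw_0$ times that of $D$, which is impossible.

A St\"ackel system of Benenti type with $n$ degrees of freedom is integrated by the Abel equations
\begin{equation}
s_i=\sum_{r=1}^n\int^{(\lambda_r,y_r)}\frac{\lambda^{n-i}\,d\lambda}{y},\qquad i=1,\dots,n,\label{abel}
\end{equation}
on its separation curve $y^2=R(\lambda)$. The relations $\sum_ja_j\lambda^{n-j}=\lambda^m\mu^2+\frac\varepsilon4\lambda^k$ of \cite{MB} give $y=2\lambda^m\mu$ and $R=\lambda^m(4\sum_ja_j\lambda^{n-j}-\varepsilon\lambda^k)$. We admit every
\[
R=\lambda^{-N}P(\lambda),\qquad P\in\C[\lambda],\quad P(0)\neq0,\quad\deg R\leq2n,
\]
and denote by $\kappa^2$ the coefficient of $\lambda^{2n}$ in $R$. We invert (\ref{abel}) near a point where the $\lambda_r$ are distinct and $\lambda_ry_r\neq0$, and put
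\[
Q=\prod_{r}(\lambda-\lambda_r)=\lambda^n+q_1\lambda^{n-1}+\dots+q_n,\qquad A_i^Q=(\lambda^{i-1-n}Q)_+ .
\]
The next statement is known \cite{ALM,MP,BKM}. We include the proof because its steps are used later.

\begin{proposition}\label{st}
Take $s_1$ as the space variable and define $\hat U$ by $\cR(Q)=R$. Then $\hat U+\kappa^2/4$ is a polynomial in $\lambda^{-1}$ of degree $N$ without constant term, and
\begin{equation}
JQ=0,\qquad \hat U_{s_i}=JA_i^Q,\qquad Q_{s_i}=[A_i^Q,Q],\qquad i=1,\dots,n.\label{kil}
\end{equation}
\end{proposition}

\begin{proof}
Write $x=s_1$ and $\Delta_r=\prod_{j\neq r}(\lambda_r-\lambda_j)$. The residue at infinity of $\lambda^{n-j}A_i^Q/Q$ shows that $\sum_r\lambda_r^{n-j}A_i^Q(\lambda_r)/\Delta_r=\delta_{ij}$. So (\ref{abel}) is equivalent to
\begin{equation}
\partial\lambda_r/\partial s_i=A_i^Q(\lambda_r)\,y_r/\Delta_r.\label{dub}
\end{equation}
In particular $y_r=-Q_x(\lambda_r)$. Both sides of the last equation in (\ref{kil}) have degree below $n$, and (\ref{dub}) says that they agree at all $\lambda_r$.

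The Laurent polynomial $G=Q_x^2-2QQ_{xx}-R$ vanishes at $\lambda_r$, and so does $G_x=-2QQ_{xxx}$. Since $\lambda_{r,x}\neq0$, differentiating $G(\lambda_r)=0$ shows that this zero is at least double. Hence $\hat U=G/(4Q^2)$ is a Laurent polynomial, and its behaviour at $0$ and $\infty$ is as stated. The other two equations follow from (\ref{idx}) and (\ref{idt}).
\end{proof}

The proposition solves all flows of both hierarchies. For the nonlocal one take $\kappa=0$, any constant series $c=\sum_{j\geq0}c_j\lambda^{-j}$ with $c_0=1$, and
\begin{equation}
U=\hat U,\qquad Y=c\,\lambda^{-n}Q,\qquad s_j=\sum_{i\geq j}c_{i-j}t_i.\label{extn}
\end{equation}
This works because $A_i=\sum_{j=1}^ic_{i-j}A_j^Q$, and $A^Q_j$ is a power of $\lambda$ times $Q$ for $j>n$.

For the local hierarchy take a polynomial $q_0(x)\neq0$ of degree at most two with $q_{0,x}^2-2q_0q_{0,xx}=\kappa^2$, and let $X=\int dx/q_0$. If $U=(\hat U+\kappa^2/4)/q_0^2$, and hats refer to the variable $X$ and the potential $\hat U$, then
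\begin{equation}
\cR(q_0C)=\hat\cR(C),\qquad J(q_0C)=q_0^{-2}\hat JC,\qquad[q_0A,q_0C]=q_0(AC_X-A_XC).\label{cov}
\end{equation}
Now write $P^{-1/2}=\sum_{j\geq0}c_j\lambda^j$. Since $(\lambda^{-j}Q)_-=\lambda^{-j}Q-A^Q_{n+1-j}$, a solution of (\ref{loc}) is given by
\begin{equation}
U=\frac{\hat U+\kappa^2/4}{q_0^2},\qquad W=q_0P^{-1/2}Q,\qquad s_{n+1-j}=\delta_{jn}X-\sum_{p\geq j}c_{p-j}\tau_p.\label{extl}
\end{equation}
For $\kappa=0$, $X$ is a M\"obius function of $x$. For $\kappa\neq0$ it is a logarithm, and the change of variable is that of \cite{MP}.

We call (\ref{extn}) and (\ref{extl}), together with their analytic continuations, \emph{St\"ackel solutions} with $n$ phases. In the nonlocal case we put $q_0=1$. For $n=0$ they are the stationary solutions
\begin{equation}
U=V(\lambda)/q_0(x)^2,\qquad V\in\lambda^{-1}\C[\lambda^{-1}].\label{stat}
\end{equation}

\begin{lemma}\label{rec}
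For a St\"ackel solution, $q_1,\dots,q_n$ are rational functions of the $u_i$ and their $x$-derivatives. These rational functions depend only on $R$ and $n$.
\end{lemma}

\begin{proof}
In both cases $q_0P^{-1/2}Q$ solves $\cR=\lambda^{-N}$, so it equals $\pm W$. Thus $Q$ is the polynomial $P^{1/2}W/w_0$ divided by its leading coefficient.
\end{proof}

\section{Solutions algebraic in $x$}

By a solution of a hierarchy we mean a power series in $x$ and all the times which converges near the origin whenever all but finitely many times are set to zero. In the local case we assume $u_N\neq0$ at the origin. Let $K$ be the field of fractions of such series that do not depend on $x$.

A solution is \emph{rational in $x$} if each $u_i$ lies in $K(x)$, and \emph{algebraic in $x$} if each $u_i$ is algebraic over $K(x)$. The latter means that the restrictions of $u_i$ to finitely many times satisfy polynomial equations in $(x,u_i)$ of bounded degree. Indeed, linear dependence of finitely many monomials $x^\alpha u_i^\beta$ over $K$ is the vanishing of their Wronskian, which can be tested on restrictions. Nothing is assumed here about the dependence on time. A solution is \emph{algebraic} if it is algebraic in $x$ and the restrictions of the $u_i$ are algebraic functions of all their variables.

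\begin{theorem}\label{conv}
Every solution of the local or nonlocal cHD hierarchy that is algebraic in $x$ is a St\"ackel solution.
\end{theorem}

\begin{proof}
Put $\mathbb F=K((x))$. We begin with an observation:

\smallskip
$(\ast)$ \emph{The ratio of two nonzero solutions of $JC=0$ in $\mathbb F((\lambda))$ does not depend on $x$.}
\smallskip

\noindent The lowest coefficient $b$ of a solution satisfies $(u_Nb^2)_x=0$, so it is unique up to a factor from $K$. Subtracting a multiple of one solution from the other and repeating proves $(\ast)$.

\emph{Step 1: a polynomial solution of $JC=0$.} Let $F(u_i,x)=0$ be an irreducible equation over $K$. Differentiating it in any time $t$ shows that $F_u(u_i,x)\,u_{i,t}$ lies in the $K$-span of the monomials of $F$. Since $F_u(u_i,x)\neq0$, all first time derivatives of $U$ lie in one finite-dimensional vector space over $K$. So there are $K$-linear relations among them, with arbitrarily large last index.

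In the local case a relation gives a nonzero Laurent polynomial $B=\sum v_pB_p$ with $JB=0$. In the nonlocal case it gives $B=\sum v_iA_i=(vY)_+$ with $JB=0$, where $v=\sum v_i\lambda^{i-1}$ has arbitrarily large degree. In both cases we can choose a nonzero $\Phi\in\mathbb F[\lambda]$ with $J\Phi=0$ of least degree $n$. Minimality gives $\Phi|_{\lambda=0}\neq0$.

\emph{Step 2: the time evolution of $\Phi$.} Consider first the nonlocal case. At $\lambda=\infty$ we have
\[
Y/\Phi=B/(v\Phi)+O(\lambda^{-\deg v-n-1}),
\]
and $B/\Phi$ is independent of $x$ by $(\ast)$. Letting $\deg v$ grow, we find that $\gamma=Y/\Phi$ is independent of $x$. So the leading coefficient of $\Phi$ lies in $K$, and we make it $1$. By (\ref{nonloc}),
\[
\Phi_{t_i}-[A_i,\Phi]=-(\gamma_{t_i}/\gamma)\,\Phi .
\]
The left side is a polynomial in $\lambda$. The right side is annihilated by $J$ and has degree below $n$. By minimality both sides vanish.

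In the local case $(\ast)$ gives $W=\gamma\Phi$ with $\gamma\in K[[\lambda]]$, and we rescale $\Phi$ so that $\gamma(0)=1$. Then
\[
\Phi_{\tau_p}-[B_p,\Phi]=-(\gamma_{\tau_p}/\gamma)\,\Phi .
\]
The left side is a Laurent polynomial of degree at most $n$. The right side is $O(\lambda)$ at $\lambda=0$ and is annihilated by $J$. Dividing by $\lambda$ and using minimality, we see again that both sides vanish.

In both cases $\gamma$ therefore has complex coefficients. By (\ref{idx}) and (\ref{idt}) so does $R=\cR(\Phi)$. It has a pole of order exactly $N$ at $0$, and $\deg R\leq2n$. Write $\Phi=q_0Q$ with $Q$ monic. In the nonlocal case $q_0=1$ and $\deg R<2n$. In the local case $\gamma=P^{-1/2}$, and the coefficients of $\lambda^n$ in $J\Phi=0$ and in $\Phi_{\tau_p}=[B_p,\Phi]$ give $q_{0,xxx}=0$ and $q_{0,\tau_p}=0$.

The changes of times in (\ref{extn}) and (\ref{extl}) are triangular and invertible on the first $n$ flows. Hence, using (\ref{cov}), the evolution equations of $\Phi$ say that $Q$ depends only on $s_1,\dots,s_n$ and satisfies $Q_{s_i}=[A_i^Q,Q]$.

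\emph{Step 3: the Abel equations.} The monic greatest common divisor of $\Phi$ and $\Phi_x$ in $\mathbb F[\lambda]$ divides $\lambda^N\cR(\Phi)=P$. So it has complex coefficients, and by minimality it equals $1$. Thus at a generic point the roots $\lambda_r$ of $Q$ are simple and nonzero, and $y_r=-\Phi_x(\lambda_r)\neq0$. Evaluating $\cR(\Phi)=R$ and $Q_{s_i}=[A_i^Q,Q]$ at $\lambda_r$ gives $y_r^2=R(\lambda_r)$ and (\ref{dub}), which is equivalent to (\ref{abel}).
\end{proof}

\section{Rational solutions}

\begin{theorem}\label{rat}
A solution of the local or nonlocal cHD hierarchy is rational in $x$ if and only if it has the stationary form (\ref{stat}). In the nonlocal case this means that $U$ is constant.
\end{theorem}

\begin{proof}
Let $U$ be rational in $x$. By Theorem \ref{conv} and Lemma \ref{rec} it is a St\"ackel solution with $\Phi=q_0Q\in K(x)[\lambda]$, and
\[
U=\frac{\Phi_x^2-2\Phi\Phi_{xx}-R}{4\Phi^2}.
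\]
Suppose that $\Phi$, as a function of $x$ over $\overline K(\lambda)$, has a pole of order $m\geq1$ at $x_0\in\overline K$. Then the coefficient of $(x-x_0)^{-2}$ in $U$ is the nonzero number $-m(m+2)/4$. This is impossible, because every Laurent coefficient of $U$ vanishes at $\lambda=\infty$. So $\Phi$ is a polynomial in $x$. If its degree is $m\geq3$, the coefficient of $x^{-2}$ in the expansion of $U$ at $x=\infty$ is $m(2-m)/4$, which is impossible for the same reason.

Hence $\Phi_{xxx}=0$, and $J\Phi=0$ becomes $(U\Phi^2)_x=0$. Therefore $Q$ divides the nonzero polynomial $\lambda^NU\Phi^2\in K[\lambda]$, and its roots do not depend on $x$. This contradicts (\ref{dub}) unless $n=0$. The converse is clear.
\end{proof}

The theorem does not conflict with the rational solutions of \cite{MB}. Those lie on the curve $y^2=4\lambda$, which has no pole at $\lambda=0$. The proof of Proposition \ref{st} then gives $U\equiv0$, so they are nontrivial only in the auxiliary fields $Y_j$. We return to them in Remark \ref{flat}.

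\section{Algebraic solutions}

\begin{theorem}\label{alg}
A solution of the local or nonlocal $N$-component cHD hierarchy is algebraic if and only if it has the form (\ref{stat}), or it is a St\"ackel solution with $n\geq1$ and $\kappa=0$ whose curve is one of the following, where $c\neq0$.
\begin{enumerate}
\item[(A)] $R=c\lambda^{-N}$.
\item[(B)] $N$ is even and $R=c\lambda^{-N}(\lambda-a)^e$, with $a\neq0$, $e$ odd and $1\leq e\leq2n+N-1$.
\item[(C)] $N$ is even, $n=1$ and $R=4f/f'^2$. Here $f$ is a rational function with $f(\infty)=\infty$ and $f(0)\neq0,\infty$, the derivative $f'$ has a zero of order $N/2$ at $0$, and every other finite zero of $f'$ is a double zero of $f$.
\end{enumerate}
For each $N$ there are only finitely many functions $f$ in (C), up to scaling of $\lambda$ and $f$.
\end{theorem}

\begin{proof}
An algebraic solution is a St\"ackel solution by Theorem \ref{conv}. Let $n\geq1$. By Lemma \ref{rec}, $Q$ is an algebraic function of $x$ and the first $n$ times, and hence of $s_1,\dots,s_n$. The map $s\mapsto Q$ is locally invertible, so the $s_i$ are algebraic functions of the $\lambda_r$. In the local case (\ref{extl}) now shows that $X$ is algebraic in $x$, so $\kappa=0$.

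Fix $\lambda_2,\dots,\lambda_n$ in (\ref{abel}). We find that $p/\sqrt R$ has an algebraic primitive for every polynomial $p$ of degree below $n$. Taking the normalized trace, we may assume that the primitive lies in $\C(\lambda,\sqrt R)$. Up to a constant it then has the form $\varphi/\sqrt R$ with $\varphi\in\C(\lambda)$, and
\[
\mathcal L\varphi:=\varphi'-\frac{R'}{2R}\,\varphi=p .
\]
Let $\mathcal G$ be the space of rational functions $\varphi$ for which $\mathcal L\varphi$ is a polynomial of degree below $n$. Put $\delta=1$ if $R$ is a square in $\C(\lambda)$, and $\delta=0$ otherwise. The kernel of $\mathcal L$ has dimension $\delta$, so
\begin{equation}
\dim\mathcal G=n+\delta.\label{dim}
\end{equation}

If $\varphi$ has order $j$ and $R$ has order $e$ at a finite point, then $\mathcal L\varphi$ has order exactly $j-1$ there unless $j=e/2$. So for $\varphi\in\mathcal G$ either $j\geq1$ or $j=e/2$. In the same way, at infinity, either $\deg\varphi\leq n$ or $\deg\varphi=\frac12\deg R\leq n$. Thus every $\varphi\in\mathcal G$ is a Laurent polynomial of degree at most $n$ which vanishes at the $m$ distinct zeros of $P$. At $\lambda=0$ it either vanishes, or $N$ is even and it has order exactly $-N/2$.

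The elements of $\mathcal G$ that vanish at $0$ form a subspace of dimension at most $\max(0,n-m)$. For odd $N$ this subspace is all of $\mathcal G$, and (\ref{dim}) gives $m=0$, which is (A). For even $N$ it is the kernel of the coefficient of $\lambda^{-N/2}$, so
\[
n+\delta\leq\max(0,n-m)+1 .
\]
If $n\geq2$ this gives $m+\delta\leq1$. Then either $P$ is constant, or it has a single zero, of odd order. These are the cases (A) and (B).

There remains the case of even $N$ with $n=1$ and $m\geq1$. Then the solution of $\mathcal L\varphi=1$ has order $-N/2$ at $0$. The function $f=\varphi^2/R$ is finite and nonzero at $0$, and $R=4f/f'^2$. The pole of $R$ at $0$ gives $f'$ a zero of order $N/2$. Since $R$ is regular at all other finite points, the other zeros of $f'$ are double zeros of $f$. Finally $\deg R\leq1$ forces $f(\infty)=\infty$. This is (C).

Conversely, in cases (A) and (B) substitute $\lambda=z^2$ and $\lambda=a+z^2$ respectively. The differentials in (\ref{abel}) become Laurent polynomials in $z$ times $dz$, with no term $dz/z$. In case (C), $R$ has the admissible form and $s_1=\pm\sqrt{f(\lambda_1)}+\mathrm{const}$. So in all cases $Q$ is algebraic in $s$, and $U$ is algebraic because $X$ is a M\"obius function of $x$.

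For $f$ as in (C) we have $\varphi=2f/f'\in\mathcal G$ and $f=(\lambda^{N/2}\varphi)^2/P$, so $f$ has degree at most $N+2$. Its critical values lie in $\{0,f(0),\infty\}$, that is, it is a Belyi function. There are only finitely many coverings of bounded degree branched over three points. Each offers finitely many choices of the points $\lambda=0$ and $\lambda=\infty$. This proves the last claim.
\end{proof}

\begin{example}\rm
For $N=2$ the function $f=\lambda^2-a^2$ is of type (C). It gives $\lambda_1=(s_1^2+a^2)^{1/2}$ and the travelling wave
\[
u_1=\frac{a^2}{2(s_1^2+a^2)^{3/2}},\qquad u_2=\frac{a^2}{4(s_1^2+a^2)},
\]
which is smooth and decaying for real $a\neq0$. More generally, $f=\lambda^{k+1}-1$ is of type (C) for $N=2k$. So algebraic solutions occur on curves of arbitrarily high genus.
\end{example}

\section{Branches of the algebraic solutions}

For numbers $z_r$ write $\pi_\nu=\frac1\nu\sum_rz_r^\nu$. For a vector $\theta=(\theta_1,\theta_3,\dots,\theta_{2L-1})$ put $\theta(w)=\sum\theta_\nu w^\nu$ and $e^{\theta(w)}=\sum_{j\geq0}h_jw^j$, with $h_j=0$ for $j<0$. Consider the following linear system for a polynomial $b(w)=\sum b_\alpha w^\alpha$:
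\begin{equation}
\sum_\alpha h_{2i-1-\alpha}\,b_\alpha=0,\qquad i=1,\dots,L.\label{lin}
\end{equation}
It says that $be^{\theta}$ has no odd terms up to $w^{2L-1}$. For $b=\prod(1-z_rw)$, taking logarithms shows that it is triangularly equivalent to the equations $\theta_\nu=\pi_\nu$, $\nu=1,3,\dots,2L-1$.

This puts the solutions for odd $N=2k-1$ in determinantal form. With $\lambda_r=z_r^2$ and $L=n+k$, the times $s_n,\dots,s_1$ are constant multiples of $\pi_{2k+1},\dots,\pi_{2L-1}$. One fixes the corresponding $\theta_\nu$ and chooses $\theta_1,\dots,\theta_{2k-1}$ so that the $L\times(n+1)$ matrix $(h_{2i-1-\alpha})$ has a kernel vector $b$ with $b_0=1$. Then $Q(z^2)=z^{2n}b(1/z)b(-1/z)$. For $N=1$ the condition is the vanishing of an Adler--Moser polynomial \cite{AM}.

For $N=2k$ the curve (A) has two components, $y=\pm\sqrt c\,\lambda^{-k}$. We denote by $n_\pm$ the number of points $(\lambda_r,y_r)$ on each of them.

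\begin{theorem}\label{deg}
As an algebraic function of $s_1,\dots,s_n$, a solution from Theorem \ref{alg} has exactly $d$ branches, where
\begin{align*}
d&=\binom{n+N+1}{n}&&\text{in case (A), $N$ odd},\\
d&=\binom{n_++k}{k}\binom{n_-+k}{k}&&\text{in case (A), $N=2k$},\\
d&=\sum_{i+j=k}\binom{l+i}{2i}\binom{l'+j}{2j}&&\text{in case (B), $N=2k$},
\end{align*}
with $e=2l+1$ and $l'=n+k-l$ in the last line.
\end{theorem}

The proof is given in the Appendix. In particular, the $n$-phase algebraic solution of the classical Harry Dym hierarchy has $(n+1)(n+2)/2$ branches.

\begin{example}\rm
Take $N=n=2$ and $R=4(\lambda-a)/\lambda^2$, and write $x=s_1$, $t=s_2$ and $\lambda_r=a+z_r^2$. Then
\[
t=a\pi_1+\pi_3,\qquad x=a^2\pi_1+2a\pi_3+\pi_5 .
\]
Two numbers satisfy $\pi_1^6-15\pi_1^3\pi_3+45\pi_1\pi_5-45\pi_3^2=0$. With $\sigma=\pi_1$ this becomes
\begin{equation}
x=\frac{t^2}{\sigma}+\frac{t\sigma^2}{3}-\frac{a\sigma^3}{3}-\frac{\sigma^5}{45}.\label{sextic}
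\end{equation}
This is an equation of degree $6$ for $\sigma$, as Theorem \ref{deg} predicts. The solution is
\[
q_1=-\frac{\sigma^2}3-\frac{2t}\sigma,\quad q_2=\Bigl(\frac{\sigma^2}3-\frac t\sigma\Bigr)^2+a\sigma^2,\quad u_1=-\frac{q_2+2aq_1}{q_2^3},\quad u_2=\frac a{q_2^2}.
\]
It satisfies both the nonlocal flow $U_t=J(\lambda+q_1)$ and the local flow $U_t=-J(q_2/\lambda)$. We have $\partial x/\partial\sigma=-q_2$. So for $a>0$ and real $t\neq0$, (\ref{sextic}) maps the half-line $\sigma>0$ diffeomorphically onto the real line, and the solution is real analytic and decaying in $x$. For $a=0$, (\ref{sextic}) reduces to the sextic in the implicit one-component example of \cite{MB}.
\end{example}

\begin{remark}\label{flat}\rm
If $R\neq0$ is a polynomial of degree below $2n$, then (\ref{extn}) is a solution of (\ref{nonloc}) with $U\equiv0$. Our arguments also decide when this $Q$ is algebraic. The elements of $\mathcal G$ are now polynomials of degree at most $n$ that vanish at the $m$ distinct zeros of $R$, so (\ref{dim}) gives $m+\delta\leq1$. Hence $R=c$, or $R=c(\lambda-a)^e$ with $e$ odd. The proof of Theorem \ref{deg} applies with $k=0$ and gives $d=1$. So $Q$ is algebraic exactly for these curves, and it is then rational. The rational examples of \cite{MB} are the case $e=1$, $a=0$.
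\end{remark}

\section{Conclusions}

The St\"ackel construction accounts for every solution of the cHD hierarchy with nonzero potential that is algebraic in $x$. None of the non-stationary ones is rational. The algebraic ones form the families (A), (B) and (C), and only the zero-energy family (A) exists for odd $N$.

These results concern solutions of the whole hierarchy. We make no claim about algebraic solutions of a single flow, or about non-St\"ackel solutions of (\ref{nonloc}) with $U\equiv0$. It also remains to decide which St\"ackel solutions are algebraic in $x$ but not in the times.

\section{Appendix}

Here we prove Theorem \ref{deg}. The configurations of points $(\lambda_r,y_r)$, with $n_\pm$ fixed where relevant, form an irreducible variety. Different configurations over the same generic $s$ give different germs $Q$, since $y_r=-Q_{s_1}(\lambda_r)$. They then give different germs $U$, by Lemma \ref{rec}. So $d$ is the number of unordered solutions of (\ref{abel}) for generic $s$, and these solutions are simple.

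\begin{lemma}\label{low}
Let $0\leq j<L$, let $\theta\neq0$ satisfy $\theta_\nu=0$ for $\nu>2j+1$, and let $b\neq0$ solve (\ref{lin}). Then $\deg b\geq L-j$, and equality implies $b_0\neq0$.
\end{lemma}

\begin{proof}
We may assume $\deg b<2L$. Then the order of $b$ at $0$ is an even number $2\mu$, and $b$ is proportional to $w^{2\mu}\prod_{r=1}^m(1-z_rw)$ with $z_r\neq0$. We have $\pi_\nu=\theta_\nu$ for odd $\nu\leq2(L-\mu)-1$.

Suppose $m\leq L-\mu-j-1$. Then at least $m$ consecutive odd power sums vanish, starting from $\pi_{2j+3}$. The Vandermonde determinant of the distinct values of $z_r^2$ shows that the $z_r$ split into pairs $z,-z$. So all odd power sums vanish, and $\theta=0$, a contradiction. Hence $\deg b=2\mu+m\geq L-j+\mu$.
\end{proof}

We use the following case of the Thom--Porteous formula \cite[Sections 3.1, 14.1, 14.4]{Ful}. Let
\[
E=\bigoplus_{\alpha=0}^m\mathcal O(\alpha)\longrightarrow F=\bigoplus_{i=1}^{m+j}\mathcal O(\beta_i)
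\]
be a map of vector bundles on $\mathbf P^j$. The lines in $E$ that it annihilates form the zero scheme $Z$ of a section of $F\otimes\mathcal O_{\mathbf P(E)}(1)$. If $Z$ is finite, its length is the coefficient of $H^j$ in $c(F)/c(E)=\prod(1+\beta_iH)/\prod(1+\alpha H)$. By partial fractions this coefficient equals
\begin{equation}
\frac1{m!}\sum_{\alpha=0}^m(-1)^\alpha\binom m\alpha\prod_{i=1}^{m+j}(\beta_i-\alpha).\label{port}
\end{equation}

\begin{lemma}\label{count}
Let $m\geq1$, $j\geq0$ and $L=m+j$. Prescribe $(\pi_{2j+1},\pi_{2j+3},\dots,\pi_{2L-1})$ to be either generic or of the form $(\sigma,0,\dots,0)$ with $\sigma\neq0$. Then there are exactly $\binom{m+2j}{2j}$ unordered solutions $z_1,\dots,z_m$, counted with multiplicity. In the second case all $z_r$ are nonzero.
\end{lemma}

\begin{proof}
Consider (\ref{lin}) with $\deg b\leq m$. The components $\theta_{2j+1},\dots,\theta_{2L-1}$ take the prescribed values, and $\theta_1,\dots,\theta_{2j-1}$ are unknown.

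No nonzero solution has $b_0=0$. In the second case this follows from Lemma \ref{low}, which also gives $\deg b=m$. In the generic case, a solution $b$ of order $2\mu>0$ depends on $m-2\mu$ parameters up to a factor, and it determines all but $\mu$ components of $\theta$. Such $\theta$ form a set of dimension below $m$, which generic prescribed values avoid.

Take coordinates $\xi_0,\xi_1,\xi_3,\dots,\xi_{2j-1}$ on $\mathbf P^j$. Put $\theta_\nu=\xi_\nu^\nu$ for $\nu<2j$, and let $\theta_\nu$ be its prescribed value times $\xi_0^\nu$ for $\nu>2j$. Then $h_i$ is a form of degree $i$, and (\ref{lin}) is a map $E\to F$ with $\beta_i=2i-1$. By Lemma \ref{low}, with $j-1$ in place of $j$, this map is injective over $\xi_0=0$.

So the projective scheme $Z$ lies in the affine chart $\xi_0=b_0=1$, and is therefore finite. In this chart its equations are $\theta_\nu=\pi_\nu$. Hence its length is $(2j-1)!!$ times the number we want.

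To evaluate (\ref{port}), note that $\prod_{i=1}^L(2i-1-\alpha)$ is $2^LL!$ times the coefficient of $\zeta^L$ in $(1-\zeta)^{(\alpha-1)/2}$. The standard expansion
\[
\frac{(1-\sqrt{1-\zeta})^m}{\sqrt{1-\zeta}}=\sum_{j\geq0}2^{-m-2j}\binom{m+2j}{j}\zeta^{m+j}
\]
then shows that (\ref{port}) equals
\[
\frac{2^LL!}{m!}\,2^{-m-2j}\binom{m+2j}j=(2j-1)!!\binom{m+2j}{2j},
\]
as required.
\end{proof}

\noindent\textbf{Case (A), $N$ odd.} This is Lemma \ref{count} with $m=n$ and $2j=N+1$.

\medskip\noindent\textbf{Case (A), $N=2k$.} Put $g=n+k$, and let $\epsilon_r=\pm1$ label the component containing $(\lambda_r,y_r)$. Define
\[
\theta_\nu=\frac1\nu\sum_r\epsilon_r\lambda_r^\nu\quad(\nu=1,\dots,g),\qquad b^\pm=\prod_{\epsilon_r=\pm1}(1-\lambda_rw).
\]
The Abel equations prescribe $\theta_{k+1},\dots,\theta_g$. The definition of $\theta$ is equivalent to $b^+e^{\theta(w)}\equiv b^-\pmod{w^{g+1}}$, where $\theta(w)$ now contains all powers $w,\dots,w^g$. So we look for $b^+$ of degree at most $n_+$ such that the coefficients of $w^{n_-+1},\dots,w^g$ in $b^+e^\theta$ vanish.

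If such a $b^+$ has order $\mu$ at $0$, so does $b^-$. Then $\theta_1,\dots,\theta_{g-\mu}$ are signed power sums of $n-2\mu$ numbers. As before, this excludes $\mu>0$ for generic prescribed values. If instead all prescribed values are zero, then $n-\mu$ consecutive signed power sums vanish. The nonzero numbers then cancel in pairs, and $\theta=0$.

Homogenizing on $\mathbf P^k$ as in Lemma \ref{count}, we see that $k!\,d$ is given by (\ref{port}) with $m=n_+$, $j=k$ and $\beta_i=n_-+i$. That is,
\[
k!\,d=\frac{(n_++k)!}{n_+!}\sum_\alpha(-1)^\alpha\binom{n_+}\alpha\binom{g-\alpha}{n_++k}=\frac{(n_++k)!}{n_+!}\binom{n_-+k}{k}.
\]

\medskip\noindent\textbf{Case (B).} With $\lambda=a+z^2$, the time $s_i$ is a constant multiple of
\[
\sum_r\int^{z_r}(a+z^2)^{k+n-i}z^{-2l}\,dz .
\]
Thus $s$ is a linear function of the vector $\pi=(\pi_{1-2l},\pi_{3-2l},\dots,\pi_{2l'-1})$, which has $l+l'=n+k$ components. Let $\Lambda$ be the kernel of this linear map. It has dimension $k$, and its annihilator is identified with the multiples of $(a+\zeta)^k$ of degree below $n+k$.

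A nonzero polynomial with at most $k$ terms cannot have a nonzero root of multiplicity $k$, again by a Vandermonde determinant. So any $k$ components of $\pi$ are coordinates on $\Lambda$. Fix a generic vector $\pi^0$. Then a nonzero vector of $\Lambda$ has fewer than $k$ zero components, and a vector of $\pi^0+\Lambda$ has at most $k$. We count the solutions of
\begin{equation}
\pi\in\rho\,\pi^0+\Lambda\label{aff}
\end{equation}
for large positive $\rho$.

\emph{Possible asymptotics.} Take a sequence of solutions with $\rho\to\infty$, and pass to subsequences freely. We may assume $\pi/\|\pi\|\to\pi^*$, where $\pi^*\in\gamma\pi^0+\Lambda$ and $\gamma=\lim\rho/\|\pi\|<\infty$. Let $j\leq l'$ be the number of initial zeros among $\pi^*_1,\pi^*_3,\dots$, and $i\leq l$ the number among $\pi^*_{-1},\pi^*_{-3},\dots$.

Suppose $j<l'$, and put $S=\max_{\nu>0}|\pi_\nu|^{1/\nu}$. Then $S\geq\mathrm{const}\,\|\pi\|^{1/(2j+1)}\to\infty$. The numbers $\pi_\nu/S^\nu$, $\nu>0$, converge to a vector $\theta\neq0$ with $\theta_\nu=0$ for $\nu>2j+1$. The polynomials $\prod(1-z_rw/S)$ converge, up to factors, to a solution $b\neq0$ of (\ref{lin}) with $L=l'$. The degree of $b$ is the number of $r$ for which $z_r/S$ does not tend to $0$. By Lemma \ref{low}, at least $l'-j$ of the $z_r$ therefore tend to infinity. This is trivially true also for $j=l'$. The same argument for the numbers $1/z_r$ shows that at least $l-i$ of the $z_r$ tend to $0$.

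It follows that $(l-i)+(l'-j)\leq n$, that is, $i+j\geq k$. By the choice of $\pi^0$ this forces $\gamma\neq0$ and $i+j=k$. Both estimates are then equalities. So $b_0\neq0$, and also $\theta_{2j+1}\neq0$, since otherwise Lemma \ref{low} would give a larger degree. Hence $S$ has the order of $\rho^{1/(2j+1)}$. The same holds for the numbers $1/z_r$. We conclude that
\begin{equation}
z_r=\rho^{1/(2j+1)}\zeta_r\ \text{ for $l'-j$ indices},\qquad z_r=\rho^{-1/(2i+1)}/\eta_r\ \text{ for the other $l-i$},\label{scale}
\end{equation}
where the $\zeta_r$ and $\eta_r$ have finite nonzero limits.

\emph{Counting.} Fix $i\leq l$ and $j\leq l'$ with $i+j=k$, and let $I$ be the set of the $k$ odd integers between $-2i$ and $2j$. Let $\pi^I$ be the point of $\pi^0+\Lambda$ whose components in $I$ vanish. Its other components are nonzero. Condition (\ref{aff}) reads
\[
\pi_\nu=\rho\,\pi^I_\nu+\bigl(\text{a fixed linear form in the $\pi_\mu$, $\mu\in I$}\bigr),\qquad\nu\notin I.
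\]
Substitute (\ref{scale}), with $\zeta_r$ and $\eta_r$ in a compact subset of $\C\setminus\{0\}$. Then $\pi_\mu=o(\rho)$ for $\mu\in I$. Divide the $\nu$-th equation by $\rho^{\nu/(2j+1)}$ if $\nu>0$, and by $\rho^{|\nu|/(2i+1)}$ if $\nu<0$. As $\rho\to\infty$ the equations converge uniformly to two independent systems, one for the $\zeta_r$ and one for the $\eta_r$. Each is either empty or of the second type in Lemma \ref{count}.

The limit system therefore has $\binom{l'+j}{2j}\binom{l+i}{2i}$ solutions, counted with multiplicity. They are isolated and have nonzero coordinates. The equations are holomorphic in the symmetric functions of the $\zeta_r$ and of the $\eta_r$, so these multiplicities are preserved for large $\rho$. By the previous step (\ref{aff}) has no other solutions, and different pairs $(i,j)$ give different solutions. Summing over $i+j=k$ completes the proof of Theorem \ref{deg}.

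\begin{thebibliography}{99}
\bibitem{AM} M. Adler, J. Moser, On a class of polynomials connected with the Korteweg--de Vries equation, Comm. Math. Phys. 61 (1978) 1--30.
\bibitem{ACL} D. Agostini, T. \"O. \c{C}elik, J. B. Little, On algebraic theta divisors and rational solutions of the KP equation, arXiv:2112.03147.
\bibitem{AMM} H. Airault, H. P. McKean, J. Moser, Rational and elliptic solutions of the Korteweg--de Vries equation and a related many-body problem, Comm. Pure Appl. Math. 30 (1977) 95--148.
\bibitem{ALM} M. S. Alber, G. G. Luther, C. A. Miller, On soliton-type solutions of equations associated with $N$-component systems, arXiv:nlin/0001003.
\bibitem{AF} M. Antonowicz, A. P. Fordy, Coupled Harry Dym equations with multi-Hamiltonian structures, J. Phys. A 21 (1988) L269--L275.
\bibitem{AB} T. Ayano, V. M. Buchstaber, The field of meromorphic functions on a sigma divisor of a hyperelliptic curve of genus 3 and applications, arXiv:1811.05806.
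\bibitem{BM06} M. B\l aszak, K. Marciniak, From St\"ackel systems to integrable hierarchies of PDE's: Benenti class of separation relations, J. Math. Phys. 47 (2006) 032904.
\bibitem{BM08} M. B\l aszak, K. Marciniak, St\"ackel systems generating coupled KdV hierarchies and their finite-gap and rational solutions, arXiv:0805.3382.
\bibitem{BKM} A. V. Bolsinov, A. Yu. Konyaev, V. S. Matveev, Finite-dimensional reductions and finite-gap type solutions of multicomponent integrable PDEs, arXiv:2410.00895.
\bibitem{BEL} V. M. Buchstaber, V. Z. Enolskii, D. V. Leykin, Rational analogs of Abelian functions, Funct. Anal. Appl. 33 (1999) 83--94.
\bibitem{Dub} B. A. Dubrovin, Periodic problems for the Korteweg--de Vries equation in the class of finite band potentials, Funct. Anal. Appl. 9 (1975) 215--223.
\bibitem{Ful} W. Fulton, Intersection Theory, 2nd ed., Springer, 1998.
\bibitem{IVY} R. Inoue, P. Vanhaecke, T. Yamazaki, Singular fiber of the Mumford system and rational solutions to the KdV hierarchy, arXiv:0806.2362.
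\bibitem{MB} K. Marciniak, M. B\l aszak, Construction of coupled Harry Dym hierarchy and its solutions from St\"ackel systems, Nonlinear Anal. 73 (2010) 3004--3017, arXiv:1009.1729.
\bibitem{MAS} L. Mart\'{\i}nez Alonso, A. B. Shabat, Energy-dependent potentials revisited: a universal hierarchy of hydrodynamic type, arXiv:nlin/0202008.
\bibitem{MP} M. Marvan, M. V. Pavlov, A new class of solutions for the multi-component extended Harry Dym equation, arXiv:1705.01792.
\bibitem{MSW} H. Mel\'anov\'a, B. Sturmfels, R. Winter, Recovery from power sums, arXiv:2106.13981.
\bibitem{QS} M. Quaschner, W. Steneker, Jet-density of finite-gap solutions for classes of BKM systems, arXiv:2604.16233.
\bibitem{SBM} B. M. Szablikowski, M. B\l aszak, K. Marciniak, Stationary coupled KdV systems and their St\"ackel representations, arXiv:2305.02282.
\end{thebibliography}

\end{document}
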